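\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\X}{\mathbb X}\newcommand{\Y}{\mathbb Y}
\newcommand{\Xc}{\mathcal X}\newcommand{\Yc}{\mathcal Y}
\newcommand{\Fc}{\mathcal F}\newcommand{\Gc}{\mathcal G}
\newcommand{\AW}{\mathcal{AW}}\newcommand{\CW}{\mathcal{CW}}
\newcommand{\Yh}{\widehat{\mathcal Y}}\newcommand{\ob}{\overline\omega}
\newcommand{\dd}{\mathrm d}\newcommand{\Law}{\operatorname{Law}}

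\title{Multicausal transport and barycenters of processes: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the principal theorems of Acciaio, Kr\v sek and Pammer on multicausal transport and on bicausal and causal barycenters. One identity between conditional expectations yields both the lower semicontinuity of the multicausal value and the multimarginal description of bicausal barycenters. One application of the minimax theorem yields both attainment and duality for causal barycenters. In the associated matching model, we obtain approximate equilibria and show that exact equilibria with Borel wages need not exist.
\end{abstract}

\section{Introduction}

Causal and bicausal transport compare stochastic processes through couplings that do not anticipate the future; see Lassalle \cite{La}, Backhoff-Veraguas, Beiglb\"ock, Lin and Zalashko \cite{BBLZ}, and Bartl, Beiglb\"ock and Pammer \cite{BBP}. Acciaio, Kr\v sek and Pammer \cite{AKP} extended the theory to several marginals and to barycenters. Their results underlie, for instance, the study of Gaussian barycenters in \cite{GMWW}.

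The paper \cite{AKP} has no single main theorem, so we reprove the central result that it establishes for each of its three optimization problems. We use none of its lemmas and no transport duality theorem. Beyond basic measure theory, the three proofs need only the selection and minimax theorems stated in the appendix.

\medskip\noindent{\bf Multicausal transport and bicausal barycenters}

\smallskip
Theorem 3.2 of \cite{AKP} gives dynamic programming, attainment and lower semicontinuity for multicausal transport. Its Theorem 4.19 identifies bicausal barycenters with multicausal optimizers. The proofs there rely on a chain of lemmas about restriction, iterated pairwise gluing, information processes, and compactness with varying marginals. We replace this chain by Lemma~\ref{lem:glue}, which glues all marginals at once. Lower semicontinuity then follows from a Lipschitz estimate.

The backward induction is the usual one, due for two marginals to Pflug and Pichler \cite{PP} and to \cite{BBLZ}. The comparison of barycenter and multimarginal costs is that of Carlier and Ekeland \cite{CE}, Agueh and Carlier \cite{AC}, and \cite{AKP}. Transferring a coupling to nearby marginals is a known route to stability; see Eckstein and Pammer \cite{EP} and Jiang and Lim \cite{JL}.

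\medskip\noindent{\bf Causal barycenters}

\smallskip
The longest proof in \cite{AKP} is that of the duality for causal barycenters, Theorem 5.7. It combines a separate existence theorem, the duality for causal transport, and Fenchel conjugation of an infimal convolution on a weighted function space. We instead compactify the target space and dualize all constraints together. The two sides of a single minimax identity are then the primal and the dual problem, and the minimizer is a barycenter.

The test functions for causality, and their use in a minimax argument, come from \cite{BBLZ}. For compact targets, \cite[Remark 5.6]{AKP} suggests a minimax step on top of the duality for causal transport. Our argument needs neither that duality nor a compact target. The dual class is specified ambiguously in \cite{AKP}; Remark~\ref{rem:class} explains which readings are true.

\medskip\noindent{\bf Dynamic matching models}

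\smallskip
The existence of exact equilibria, \cite[Theorem 6.5]{AKP}, cannot be reproved as stated: we give a counterexample for Borel wages. We do not revisit Theorems 4.5 and 4.25 of \cite{AKP}, nor the results for measurable costs that it quotes from Kr\v sek and Pammer \cite{KP}.

\medskip
Section~\ref{sec:set} fixes notation. Sections~\ref{sec:mc}, \ref{sec:bc} and \ref{sec:c} prove the three theorems, and Section~\ref{sec:match} treats matching. The appendix contains two short lemmas and the quoted results.

\section{Setting and preliminaries}\label{sec:set}

Fix $N,T\in\N$ and write $x_{1:t}=(x_1,\dots,x_t)$. The path spaces $\Xc=\prod_{t=1}^T\Xc_t$ and $\Yc=\prod_{t=1}^T\Yc_t$ are products of complete separable metric spaces, with the sum metrics $d$ and $d_\Yc$. Nothing below changes if $\Xc$ depends on the index $i$.

A \emph{filtered process} $\X$ consists of a product $\Omega=\prod_t\Omega_t$ of Polish spaces with its coordinate filtration $(\Fc_t)$, a Borel probability $\PP$, and an adapted process $X$. We fix Borel versions $\PP_t(\omega_{1:t-1})$ of the law of $\omega_t$ given $\omega_{1:t-1}$. For $\Xc$-valued filtered processes $\X^1,\dots,\X^N$, bars denote products: $\overline\Omega$, $\overline\Fc_t$, $\ob$ and $\overline X=(X^1,\dots,X^N)$. It is a standing assumption in \cite{AKP} that the $X^i$ and the kernels $\PP^i_t$ are continuous. We use it only in Section~\ref{sec:mc}.

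Let $\xi$ be a random element of $\Omega$ with law $\PP$, adapted to a filtration $(\Gc_t)_{t=0}^T$ with $\Gc_0$ trivial. We call $\xi$ \emph{immersed} in $(\Gc_t)$ if, for every $t$, it is conditionally independent of $\Gc_t$ given $\xi_{1:t}$. This is equivalent to each of the following conditions, required for all $t$ and almost surely:
\begin{enumerate}[label=(I\arabic*)]
\item $\E[\psi\mid\xi]$ is a function of $\xi_{1:t}$ for every bounded $\Gc_t$-measurable $\psi$;
\item $\Law(\xi_t\mid\Gc_{t-1})=\PP_t(\xi_{1:t-1})$.
\end{enumerate}
Indeed, the two standard forms of conditional independence are (I1) and $\Law(\xi\mid\Gc_t)=\Law(\xi\mid\xi_{1:t})$. The latter implies (I2), and follows from (I2) by the tower property. For any adapted $\xi$, condition (I2) also forces $\Law(\xi)=\PP$. See \cite{ABZ,BPS} for this view of causality.

A coupling of $\PP^1,\dots,\PP^N$ is \emph{multicausal} if every $\omega^i$ is immersed in $(\overline\Fc_t)$. For $N=2$ it is then called \emph{bicausal}, and it is called \emph{causal} if $\omega^1$ is immersed. We write $V_c^{\rm mc}$, $\AW_c$ and $\CW_c$ for the infimum of $\E_\pi[c(\overline X)]$ over these three classes, respectively. The \emph{adapted weak topology} is generated by $\AW_{d\wedge1}$.

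\section{Multicausal transport}\label{sec:mc}

Let $C_t(\ob_{1:t-1})$ be the set of couplings of the measures $\PP^i_t(\omega^i_{1:t-1})$, $i\le N$. Put $V_T=c(\overline X)$ and
\begin{equation}\label{eq:dpp}
V_{t-1}(\ob_{1:t-1})=\inf_{\gamma\in C_t(\ob_{1:t-1})}\int V_t(\ob_{1:t-1},\cdot)\,\dd\gamma .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{AKP}}]\label{thm:mc}
Let $c:\Xc^N\to\R$ be lower semicontinuous and bounded below.
\begin{enumerate}[label=(\roman*)]
\item We have $V^{\rm mc}_c=V_0$.
\item If $V_0<\infty$, a multicausal coupling is optimal if and only if it has a disintegration $K_1\otimes\dots\otimes K_T$ in which every $K_t$ attains the infimum in \eqref{eq:dpp}. If $V_0=\infty$, all multicausal couplings are optimal.
\item An optimal coupling exists.
\item The map $(\X^1,\dots,\X^N)\mapsto V_c^{\rm mc}$ is lower semicontinuous for the adapted weak topology.
\end{enumerate}
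\end{theorem}

\begin{proof}
If $z_n\to z$ and $\gamma_n\in C_t(z_n)$, the marginals of $\gamma_n$ converge, so $(\gamma_n)$ is tight and has a cluster point in $C_t(z)$. Hence the graph of $C_t$ stays closed when the space of measures is embedded in a compact metric space. If $V_t$ is lower semicontinuous and bounded below, so is $(z,\gamma)\mapsto\int V_t(z,\cdot)\,\dd\gamma$. By (Q1) and backward induction, every $V_t$ has these properties, and \eqref{eq:dpp} has a Borel minimizer $K_t^\star$.

By (I2), the multicausal couplings are exactly the measures $\pi=K_1\otimes\dots\otimes K_T$ with $K_t\in C_t$ almost surely. For these,
\[
\E_\pi[V_t\mid\overline\Fc_{t-1}]=\int V_t\,\dd K_t\ge V_{t-1},
\]
with equality for $K_t=K_t^\star$. This proves (i) and (iii). If $V_0<\infty$, then $\pi$ is optimal exactly when all these inequalities are almost sure equalities. Replacing $K_t$ by $K_t^\star$ on the exceptional null sets gives (ii).

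For (iv), first let $c$ be bounded and $L$-Lipschitz for the metric $\sum_i d(x^i,\tilde x^i)\wedge1$. Apply Lemma~\ref{lem:glue} to a multicausal coupling of $\tilde\X^1,\dots,\tilde\X^N$ and to bicausal couplings of $\X^i$ with $\tilde\X^i$. Taking infima and using symmetry, we get
\[
\big|V^{\rm mc}_c(\X^1,\dots,\X^N)-V_c^{\rm mc}(\tilde\X^1,\dots,\tilde\X^N)\big|\le L\sum_i\AW_{d\wedge1}(\X^i,\tilde\X^i).
\]
A general $c$ is an increasing limit of bounded Lipschitz functions $c_n$. Minima over a compact set commute with increasing limits of lower semicontinuous functions. By backward induction in \eqref{eq:dpp}, the value functions for $c_n$ therefore increase to those for $c$. Thus $V_c^{\rm mc}=\sup_nV_{c_n}^{\rm mc}$ is a supremum of continuous maps.
\end{proof}

\section{Bicausal barycenters}\label{sec:bc}

Let $B^{\rm bc}=\inf_\Y\sum_i\AW_{c^i}(\X^i,\Y)$, where $\Y$ ranges over the $\Yc$-valued filtered processes.

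\begin{assumption}\label{ass:sep}
We have $c^i(x,y)=\sum_tc^i_t(x_t,y_t)$, with each $c^i_t$ real-valued, Borel and bounded below. The function $c(x^1,\dots,x^N)=\inf_y\sum_ic^i(x^i,y)$ is Borel.
\end{assumption}

For $\varepsilon\ge0$, an \emph{$\varepsilon$-selector} is a family $\phi$ of universally measurable maps $\phi_t:\Xc_t^N\to\Yc_t$ that minimize $\sum_ic_t^i(x_t^i,\cdot)$ up to $\varepsilon$. By (Q2), one exists for every $\varepsilon>0$. For multicausal $\pi$, let $\Y^{\pi,\phi}$ be the process $(\phi_t(\overline X_t))_t$ on $(\overline\Omega,(\overline\Fc_t),\pi)$, where each $\phi_t$ is replaced by a Borel version under the law of $\overline X_t$.

\begin{theorem}[{\cite[Lemma 4.16 and Theorem 4.19]{AKP}}]
Under Assumption~\ref{ass:sep}, we have $B^{\rm bc}=V_c^{\rm mc}$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $\Y$ attains $B^{\rm bc}$ and $\pi^i$ attains $\AW_{c^i}(\X^i,\Y)$ for each $i$, then $V_c^{\rm mc}$ is attained by
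\begin{equation}\label{eq:glued}
\pi(\dd\ob)=\int\bigotimes_i\pi^i(\dd\omega^i\mid\eta)\,\PP^\Y(\dd\eta).
\end{equation}
\item If $\pi$ attains $V_c^{\rm mc}$ and $\phi$ is a $0$-selector, then $\Y^{\pi,\phi}$ attains $B^{\rm bc}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $\Y$ and any bicausal $\pi^i$, the measure \eqref{eq:glued} is multicausal, by Lemma~\ref{lem:glue} with $\eta^1=\dots=\eta^N=\eta$. Since $c(\overline X)\le\sum_ic^i(X^i,Y)$, we get
\[
V_c^{\rm mc}\le\E_\pi[c(\overline X)]\le\sum_i\E_{\pi^i}[c^i(X^i,Y)].
\]
Conversely, let $\pi$ be multicausal and let $\phi$ be an $\varepsilon$-selector. Both $\omega^i$ and $\ob$ are immersed in $(\overline\Fc_t)$, so their joint law is a bicausal coupling of $\X^i$ and $\Y^{\pi,\phi}$. Hence
\[
B^{\rm bc}\le\sum_i\AW_{c^i}(\X^i,\Y^{\pi,\phi})\le\E_\pi[c(\overline X)]+T\varepsilon .
\]
These two chains show that the values agree. The first then gives (i), and the second gives (ii).
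\end{proof}

\section{Causal barycenters}\label{sec:c}

We now consider $B^{\rm c}=\inf_\Y\sum_i\CW_{c^i}(\X^i,\Y)$ under the hypotheses of \cite[Theorem 5.7]{AKP}.

\begin{assumption}\label{ass:c}
The functions $c^i:\Xc\times\Yc\to\R$ are lower semicontinuous and bounded below. For some $y^0\in\Yc$, the closed balls around $y^0$ are compact and every $c^i(X^i,y^0)$ is integrable. There are $C\ge0$ and $\ell:\Xc\to\R$, with $\ell(X^1)$ integrable, such that
\begin{equation}\label{eq:coer}
d_\Yc(y^0,y)\le C\big(1+c^1(x,y)+\ell(x)\big),\qquad (x,y)\in\Xc\times\Yc.
\end{equation}
\end{assumption}

We abbreviate $c^i(X^i(\omega),y)$ to $c^i(\omega,y)$. A \emph{plan} for $\X^i$ is a law on $\Omega^i\times\Yc$ under which $\omega$ has law $\PP^i$ and is immersed in the coordinate filtration. Let $\Pi$ be the set of tuples $\pi=(\pi^i)_i$ of plans with a common $\Yc$-marginal. Condition (I2) survives when the filtration of $\Y$ is reduced to the one generated by $Y$. Therefore
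\[
B^{\rm c}=\inf_{\pi\in\Pi}J(\pi),\qquad J(\pi)=\sum_i\int c^i\,\dd\pi^i .
\]
The constant path $y^0$ shows that $B^{\rm c}<\infty$. The test functions for causality are
\begin{equation}\label{eq:G}
G^i(\omega,y)=\sum_{t=2}^T\Big(a_t(\omega_{1:t},y_{1:t-1})-\int a_t(\omega_{1:t-1},\tilde\omega_t,y_{1:t-1})\,\PP^i_t(\omega_{1:t-1};\dd\tilde\omega_t)\Big),
\end{equation}
where the $a_t$ are Borel and the integrals converge absolutely. Let $D^{\rm c}$ be the supremum of $\sum_i\int f^i\,\dd\PP^i$ subject to
\[
f^i(\omega_1)+g^i(y)\le c^i(\omega,y)+G^i(\omega,y)\quad\text{everywhere},\qquad\sum_ig^i=0.
\]
Here $f^i$ is integrable, $G^i$ has the form \eqref{eq:G}, and $g^i$ is Borel with at most linear growth. Let $D^{\rm c}_b\le D^{\rm c}$ be the same supremum over bounded $f^i$ and $a_t$, and bounded continuous $g^i$.

\begin{theorem}[{\cite[Theorems 5.4 and 5.7]{AKP}}]\label{thm:c}
Under Assumption~\ref{ass:c}, the value $B^{\rm c}$ is attained, every minimizer has a finite first moment, and $B^{\rm c}=D^{\rm c}=D_b^{\rm c}$.
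\end{theorem}

\begin{proof}
\emph{Weak duality.} Let $\pi\in\Pi$ with $J(\pi)<\infty$. By \eqref{eq:coer}, its $\Yc$-marginal has a finite first moment. For admissible potentials, $G^i\ge f^i+g^i-c^i$ thus has a $\pi^i$-integrable negative part. Let $M_1=0,\dots,M_T=G^i$ be the partial sums in \eqref{eq:G}. If $M_t^-$ is integrable, then (I2) gives $\E[M_t\mid\omega_{1:t-1},y_{1:t-1}]=M_{t-1}$. So $M_{t-1}^-$ is integrable and $\E M_t=\E M_{t-1}$. Hence $\int G^i\,\dd\pi^i=0$, as in \cite{JS}. Integrating the constraints and summing gives $D^{\rm c}\le B^{\rm c}$.

\smallskip
\emph{The minimax identity.} Each $\Yc_t$ is locally compact. Let $\Yh$ be the product of their one-point compactifications, with a compatible metric $\rho$. Call a function on $\Omega^i\times\Yh$ \emph{regular} if it is bounded, Borel in $\omega$ and continuous in $y$.

Let $\mathcal K$ be the set of all tuples of laws $\pi^i$ on $\Omega^i\times\Yh$ with first marginal $\PP^i$. Let $\mathcal S$ be the set of tuples $s^i=h^i+G^i-g^i$, where
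\begin{itemize}[nosep]
\item $h^i$ is regular and $h^i\le c^i$ on $\Omega^i\times\Yc$;
\item $G^i$ has the form \eqref{eq:G} with $a_t$ bounded and continuous on $\Omega^i_{1:t}\times\Yh_{1:t-1}$;
\item $g^i$ is continuous on $\Yh$ and $\sum_ig^i=0$.
\end{itemize}
Both sets are convex, and every $s^i$ is regular. By Lemma~\ref{lem:stable}, $\mathcal K$ is compact and $L(\pi,s)=\sum_i\int s^i\,\dd\pi^i$ is continuous in $\pi$. By (Q3), there is $\pi^\star\in\mathcal K$ with
\begin{equation}\label{eq:mm}
\sup_{s\in\mathcal S}L(\pi^\star,s)=\sup_{s\in\mathcal S}\min_{\pi\in\mathcal K}L(\pi,s)=:v .
\end{equation}

\emph{The right-hand side is at most $D^{\rm c}_b$.} Fix $s$ and a dense sequence $(y^k)$ in $\Yh$. The function $u^i(\omega)=\inf_ks^i(\omega,y^k)$ is bounded and Borel, and $u^i+g^i\le c^i+G^i$ on $\Omega^i\times\Yc$. Sending $\omega$ to the first $y^k$ that attains the infimum up to $\varepsilon$ shows that
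\[
\min_{\pi\in\mathcal K}L(\pi,s)=\sum_i\int u^i\,\dd\PP^i .
\]
Put $m_T=u^i$ and $m_{t-1}=\int m_t\,\dd\PP^i_t$. Then $u^i-m_1$ has the form \eqref{eq:G}, with $a_t=m_t$. So the triples $(m_1,\,g^i,\,G^i-u^i+m_1)$ are admissible for $D_b^{\rm c}$ and have the same value. Hence $v\le D_b^{\rm c}\le B^{\rm c}<\infty$.

\smallskip
\emph{The left-hand side is at least $B^{\rm c}$.} The $G^i$ and the tuples $(g^i)_i$ range over vector spaces. Since $v<\infty$, their contribution to $L(\pi^\star,\cdot)$ must vanish. This says that every $\pi^{\star,i}$ satisfies (I2) and that the $\Yh$-marginals agree. Now take
\[
h^i_n(\omega,y)=n\wedge\inf_{y'\in\Yc}\big\{c^i(\omega,y')+n\rho(y,y')\big\}.
\]
This function is bounded, and Lipschitz in $y$. It is Borel in $\omega$, because the infimum over each compact ball is lower semicontinuous in $x=X^i(\omega)$. By lower semicontinuity, $h^i_n\uparrow c^i$ on $\Omega^i\times\Yc$. For $y\notin\Yc$ we have $h^1_n(\omega,y)\uparrow\infty$: points $y'\in\Yc$ tending to $y$ leave every ball, so $c^1(\omega,y')\to\infty$ by \eqref{eq:coer}. Monotone convergence gives
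\[
\sum_i\int\sup_nh^i_n\,\dd\pi^{\star,i}\le v<\infty .
\]
The common marginal is therefore carried by $\Yc$. Thus $\pi^\star\in\Pi$, and
\[
B^{\rm c}\le J(\pi^\star)\le v\le D^{\rm c}_b\le D^{\rm c}\le B^{\rm c}.\qedhere
\]
\end{proof}

\begin{remark}[The dual class]\label{rem:class}
The definition of the dual value in \cite{AKP} refers to a set $\Phi^{\rm c}_{cts}$ that is not defined there. The proof there uses Borel functions of the whole path $\omega$, continuous $g^i$ of sublinear growth, and bounded continuous $a_t$. Our triples $(u^i,g^i,G^i)$ belong to this class, and weak duality holds for it by the same argument, so that version is proved as well. Two other possible readings are false.

\smallskip
(1) One cannot require $f^i$ to be continuous. Let $N=T=1$, let $X$ be the identity on $[0,1]$ with Lebesgue measure, and let $\Yc=\R$. Enumerate the rationals in $[0,1]$ as $(q_n)$. Put $c(q_n,n)=0$, and $c(x,y)=1+|y|$ elsewhere. Assumption~\ref{ass:c} holds with $\ell=\sum_nn\mathbf 1_{\{q_n\}}$. Then $B^{\rm c}=1$, but every continuous $f\le c$ is nonpositive.

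\smallskip
(2) For arbitrary Borel $g^i$, as in the set $\Phi^{\rm c}$ of \cite{AKP}, our theorem shows that the dual value is at least $B^{\rm c}$. Weak duality can fail, however, by the mechanism of the two-envelope paradox. Let $N=T=2$, and let $X^i_2=\omega^i_2$ equal $k\in\N$ with probability $2^{-k}$. Let $X_1^i=\omega_1^i$ be the block containing $k$ in the partition $\{1\},\{2,3\},\dots$ for $i=1$, and in $\{1,2\},\{3,4\},\dots$ for $i=2$. Choose $\gamma(1),\gamma(2),\dots$ successively so that $\gamma$ has mean $(-1)^i$ on each block of the $i$-th partition. On $\Yc=\{0,1\}\times\N$, put
\[
c^i=1-y_1+|y_2-k|+y_1|\gamma(y_2)-\gamma(k)| .
\]
Assumption~\ref{ass:c} holds with $y^0=(0,1)$, and $y=(1,k)$ gives $B^{\rm c}=0$. Yet $f^i=1$, $g^i=-(-1)^iy_1\gamma(y_2)$ and $G^i=y_1(1-(-1)^i\gamma(k))$ satisfy the constraints, with value $2$.
\end{remark}

\section{Dynamic matching models}\label{sec:match}

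In the model of \cite[Section 6]{AKP}, the groups $i=0,\dots,N$ have canonical type processes $\X^i$, and $\Yc$ is a space of tasks. An \emph{equilibrium} consists of $\pi\in\Pi$ and Borel wages $w^i:\Yc\to\R$ with $\sum_iw^i=0$. Each $\pi^i$ must minimize the net cost $\int(c^i-w^i)\,\dd\pi^i$ among all plans for $\X^i$.

\begin{corollary}
Let Assumption~\ref{ass:c} hold for these groups, and let $\pi^\star$ attain $B^{\rm c}$. For every $\varepsilon>0$, there are bounded continuous wages with sum zero for which each $\pi^{\star,i}$ is $\varepsilon$-optimal.
\end{corollary}

\begin{proof}
Take $\varepsilon$-optimal potentials for $D_b^{\rm c}$ and put $w^i=g^i$. Every plan for $\X^i$ has net cost at least $\int f^i\,\dd\PP^i$. The excesses of the $\pi^{\star,i}$ over these bounds are nonnegative, and their sum is at most $\varepsilon$.
\end{proof}

Theorem 6.5 of \cite{AKP} asserts that exact equilibria exist. Its proof uses wages that depend on the law of the tasks, whereas the verification lemma that it invokes needs one wage for all laws. The following example satisfies the hypotheses of that theorem.

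\begin{proposition}
There is a model with $T=2$, two groups, compact $\Yc$ and bounded lower semicontinuous costs that has no equilibrium.
\end{proposition}

\begin{proof}
Identify the group $\mathsf C=\{0,1\}^\N$, with addition $\oplus$ modulo $2$, with the subsets of $\N$. Both groups have types $x_1=(u,n)$ and $x_2=j$. Here $u$ is uniform on $\mathsf C^3$, $n$ has full support in $\N$, $j$ is uniform on $\{1,2,3\}$, and the three are independent. Let $\Yc=\mathsf C^3\times\mathsf C$. For $a\in\mathsf C^3$, write $\bar a_k=(a^1_k+a^2_k+a^3_k)/3$. Define
\[
c^i(x,y)=\mathbf 1_{\{y_2\ne a^j\}}+\sup_{k\ge n}(-1)^i\bar a_k,\qquad\text{where }a=u\oplus y_1,\quad i=0,1 .
\]
Under any plan, $j$ is independent of $a$, so $\E a^j_k=\E\bar a_k$. Fatou's lemma then gives $\E c^i\ge\limsup_k(-1)^i\E y_{2,k}$. Hence $J\ge0$ on $\Pi$.

Suppose that there is an equilibrium, with wages $w^i=(-1)^iw$ and minimal net costs $v^i$. Constant tasks give $v^i\le2-(-1)^iw(y)$ for all $y$. Both $v^i$ are thus less than $\infty$, so $w$ has a finite integral under the equilibrium law of tasks. It follows that both $v^i$ are finite, that $w$ is bounded, and that $v^0+v^1\ge0$. Put $W(b)=\int w(y_1,b)\,\dd y_1$, using Haar measure. The plan $y=(u,\emptyset)$ has net cost $-(-1)^iW(\emptyset)$. These two numbers sum to zero, so the plan is optimal for both groups.

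Fix $a\in\mathsf C^3$ and $n_0$. Modify this plan on $\{n=n_0\}$ to $y=(u\oplus a,a^j)$, which keeps $y_1$ uniform. Neither group can gain from the change. The Borel function $\mu=W-W(\emptyset)$ therefore satisfies
\[
\inf_{k\ge n_0}\bar a_k\le\tfrac13\big(\mu(a^1)+\mu(a^2)+\mu(a^3)\big)\le\sup_{k\ge n_0}\bar a_k .
\]
So $\mu(a^1)+\mu(a^2)+\mu(a^3)=1$ whenever $a^1,a^2,a^3$ partition $\N$ up to a finite set.

A classical category argument excludes such a function. Taking $a^3=\emptyset$ shows that $\mu$ is invariant under finite changes. By (Q4), it equals a constant $\lambda$ on a comeager set. Complementation is a homeomorphism of $\mathsf C$, so $2\lambda=1$. The three maps $z\mapsto\{k:z_k=j\}$ from $\{1,2,3\}^\N$ to $\mathsf C$ are continuous and open, so they pull comeager sets back to comeager sets. This gives $3\lambda=1$, a contradiction.
\end{proof}

\begin{remark}
If the wages are only universally measurable, then $\mu$ is a medial limit. Larson \cite{Lar} showed that medial limits consistently do not exist. This fits with the use of the continuum hypothesis in \cite{KP} to aggregate dual potentials.
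\end{remark}

\appendix
\section{Appendix}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\Y^1,\dots,\Y^N$ be filtered processes. Let $\eta^1,\dots,\eta^N$ have laws $\PP^{\Y^1},\dots,\PP^{\Y^N}$ and be immersed in a common filtration $(\Gc_t)$. Let $\pi^i$ be a bicausal coupling of $\X^i$ and $\Y^i$. Given $\Gc_T$, draw $\omega^1,\dots,\omega^N$ independently, with laws $\pi^i(\cdot\mid\eta^i)$. Then $(\omega^i,\eta^i)$ has law $\pi^i$, and the law of $(\omega^1,\dots,\omega^N)$ is multicausal.
\end{lemma}

\begin{proof}
The first claim is clear. Fix $i$ and $t$, and let $\psi=\prod_{j\ne i}\psi^j(\omega^j_{1:t})$ with bounded Borel factors. By (I1) for $\eta^j$ under $\pi^j$, the variable $\chi=\prod_{j\ne i}\E[\psi^j\mid\eta^j]$ has a $\Gc_t$-measurable version. By construction,
\[
\E[\psi\mid\omega^i]=\E[\chi\mid\omega^i]=\E\big[\,\E[\chi\mid\eta^i]\,\big|\,\omega^i\big].
\]
The inner expectation on the right is a function of $\eta^i_{1:t}$, by (I1) for $\eta^i$ in $(\Gc_t)$. The outer one is then a function of $\omega^i_{1:t}$, by (I1) for $\omega^i$ under $\pi^i$. Multiplying by functions of $\omega^i_{1:t}$ and applying the monotone class theorem gives (I1) for $\omega^i$ in $(\overline\Fc_t)$.
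\end{proof}

The next fact is standard in the theory of stable convergence \cite{JM}.

\begin{lemma}\label{lem:stable}
Let $\Omega$ be Polish and let $\Yh$ be compact metric. The laws on $\Omega\times\Yh$ with a given first marginal $\PP$ form a weakly compact set. On this set, $\pi\mapsto\int h\,\dd\pi$ is continuous for every regular $h$.
\end{lemma}

\begin{proof}
The set is closed and tight. The map $\omega\mapsto h(\omega,\cdot)$ is bounded and Borel, with values in the separable space $C(\Yh)$. It is therefore a limit in $L^1(\PP;C(\Yh))$ of finite sums $\sum_ku_k(\omega)v_k$, with $u_k\in C_b(\Omega)$ and $v_k\in C(\Yh)$. The integrals of these sums are continuous in $\pi$ and converge uniformly in $\pi$.
\end{proof}

We have used the following classical results.
\begin{enumerate}[label=(Q\arabic*)]
\item \cite[Proposition 7.33]{BS}. Let $S$ be metrizable and $Z$ compact metrizable. Let $D\subseteq S\times Z$ be closed with nonempty sections $D_s$, and let $F:D\to[-\infty,\infty]$ be lower semicontinuous. Then $s\mapsto\min_{z\in D_s}F(s,z)$ is lower semicontinuous, and there is a Borel choice of minimizer.
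\item \cite[Proposition 7.50]{BS}. Let $S,Z$ be Polish, let $F:S\times Z\to\R$ be Borel and bounded below, and let $\varepsilon>0$. Then some universally measurable $\phi$ satisfies $F(s,\phi(s))\le\inf_zF(s,z)+\varepsilon$ for all $s$.
\item \cite[Theorem 2]{Fan}. Let $\mathcal K$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal S$ be a nonempty convex set. Let $L:\mathcal K\times\mathcal S\to\R$ be affine in each variable and continuous in the first. Then $\min_{\mathcal K}\sup_{\mathcal S}L=\sup_{\mathcal S}\min_{\mathcal K}L$.
\item \cite[Theorem 8.47]{Ke}. A Borel subset of $\{0,1\}^\N$ that is invariant under finite changes is meager or comeager.
\end{enumerate}

\end{document}
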